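\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{A short proof of $\epsilon$-regularity for the heat flow of biharmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hineman, Huang and Wang proved that a weak solution of the heat flow of biharmonic maps into $\Sp^L$ is smooth wherever $\nabla^2u$ and $\partial_tu$ are small in scale invariant Morrey norms with exponent $p\in(\frac32,2]$. We give a shorter proof for the whole range of $p$. One test field and one mollifier lead to a scalar recursion that bounds $\nabla u$ directly. There is no intermediate H\"older estimate, and no use of BMO, Riesz potentials or hole filling. The proof also gives the optimal dependence of the gradient bound on the Morrey norms.
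\end{abstract}

\section{Introduction}

For $n,L\ge1$, consider maps from a bounded smooth domain $\Omega\subset\R^n$ to the unit sphere $\Sp^L\subset\R^{L+1}$. The critical points of the hessian energy $E_2(u)=\int_\Omega|\Delta u|^2$ in $W^{2,2}(\Omega,\Sp^L)$ are the (extrinsic) biharmonic maps. The associated heat flow is
\begin{equation}\label{flow}
\partial_tu+\Delta^2u=\lambda[u]\,u,\qquad
\lambda[u]:=-\big(|\Delta u|^2+\Delta|\nabla u|^2+2\langle\nabla u,\nabla\Delta u\rangle\big).
\end{equation}

The regularity theory of biharmonic maps into spheres goes back to Chang-Wang-Yang \cite{CWY}. Other approaches were found by Strzelecki \cite{Strz} and Wang \cite{W1}, and general targets were treated by Wang \cite{W2} and Struwe \cite{Struwe}, among others. Global solutions of the flow were constructed by Lamm \cite{Lamm}, Gastel \cite{Gastel} and Wang \cite{W3} for $n=4$, and by R.~Moser \cite{RMoser} for $n\le8$. For arbitrary weak solutions of (\ref{flow}), Hineman-Huang-Wang \cite{HHW} established an $\epsilon$-regularity theorem, from which they derived uniqueness, convexity of the energy and convergence as $t\to\infty$. The purpose of this paper is to give a simpler proof of that theorem.

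\medskip
\noindent{\bf Notations}: For $z=(x,t)$, let $P_r(z)=B_r(x)\times(t-r^4,t)$, where $B_r(x)$ is the open ball, and let $P_r=P_r(0)$. The operators $\nabla$, $\Delta$, $\dv$ act on $x$, and $\cH=\partial_t+\Delta^2$. Constants $C$ may depend on $n,L,p$, and in \S3 also on the orders of derivatives and the fixed radii involved. They never depend on $u$ or $\epsilon$.

On a cylinder $Q=\Omega\times I$, the class $W^{1,2}_2(Q,\Sp^L)$ consists of the maps $u\in L^2(I,W^{2,2}(\Omega))$ with $\partial_tu\in L^2(Q)$ and $|u|=1$ a.e. Differentiating the constraint twice gives
\begin{equation}\label{constraint}
|\nabla u|^2=-u\cdot\Delta u\le|\Delta u|,
\end{equation}
so that $\nabla u\in L^4(Q)$. We have $\lambda[u]=|\Delta u|^2-\dv\beta$, where $\beta_j=\partial_j|\nabla u|^2+2\,\partial_ju\cdot\Delta u\in L^{4/3}(Q)$. Thus $u$ is a weak solution of (\ref{flow}) if
\begin{equation}\label{weak}
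\int_Q\partial_tu\cdot\psi+\Delta u\cdot\Delta\psi=\int_Q|\Delta u|^2\,(u\cdot\psi)+\beta\cdot\nabla(u\cdot\psi)
\end{equation}
for all $\psi\in C_0^\infty(Q,\R^{L+1})$. By cutting off in time and mollifying, (\ref{weak}) extends to every bounded $\psi$ with $\nabla\psi\in L^4$ and $\nabla^2\psi\in L^2$ that vanishes for $x$ outside a compact subset of $\Omega$.

\begin{theorem}\label{main}
Let $\frac32<p\le2$. There is $\epsilon_p\in(0,1]$, depending only on $n,L,p$, with the following property. Let $0<\epsilon\le\epsilon_p$, and let $u\in W^{1,2}_2(P_R(z_0),\Sp^L)$ be a weak solution of (\ref{flow}) such that
\begin{equation}\label{small}
r^{2-\frac{n+4}p}\|\nabla^2u\|_{L^p(P_r(z))}+r^{4-\frac{n+4}p}\|\partial_tu\|_{L^p(P_r(z))}\le\epsilon
\end{equation}
whenever $P_r(z)\subset P_R(z_0)$. Then $u$ is smooth on $\overline{P_{R/4}(z_0)}$, and on this set
\begin{equation}\label{est}
|\nabla u|\le\frac{C\sqrt\epsilon}{R},\qquad|\nabla^mu|\le\frac{C_m\,\epsilon}{R^m}\quad(m\ge2).
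\end{equation}
\end{theorem}

\begin{remark}{\rm
(i) This contains \cite[Theorem 1.1]{HHW}. The hypothesis there,
$$\|\nabla^2u\|_{M^{p,2p}_{R_0}(P_{R_0}(z_0))}+\|\partial_tu\|_{M^{p,4p}_{R_0}(P_{R_0}(z_0))}\le\epsilon_p,$$
bounds the suprema of the two terms in (\ref{small}) over a family of cylinders that includes all those contained in $P_{R_0/2}(z_0)$. Taking $R=R_0/2$ and $\epsilon=\epsilon_p$, we obtain smoothness on $\overline{P_{R_0/8}(z_0)}$, and $|\nabla^mu(z_0)|\le C(n,L,p,m)\,\epsilon_pR_0^{-m}$ for all $m\ge1$. For $m=1$ the constant absorbs the fixed factor $\epsilon_p^{-1/2}$.

(ii) The square root in (\ref{est}) cannot be improved. For $a>0$, the steady solution $u=(\cos ax_1,\sin ax_1,0,\dots,0)$ has $|\nabla u|=a$, and it satisfies (\ref{small}) in $P_1$ with $\epsilon=|B_1|^{1/p}a^2$.}
\end{remark}

The only earlier proof known to us is that of \cite{HHW}, which is modelled on \cite{CWY}. It splits the nonlinearity into seven kinds of terms and solves a linear problem for each. Riesz potential estimates and the John-Nirenberg inequality then give decay of the BMO seminorm, and Campanato's theorem gives H\"older continuity. A repeated hole-filling argument, followed by Adams' estimates in Morrey and weak Morrey spaces, brings the equation within reach of the linear $L^s$ theory.

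We keep the linear theory, and replace everything before it by two observations.

\smallskip
\noindent(i) Testing (\ref{weak}) with an infinitesimal rotation shows that the distribution $\cH u$ is {\it superlinearly} small: it is $O(\|u-c\|_{L^q}^{3/2})$ for every $c\in\Sp^L$, with a fixed $q<\infty$.

\smallskip
\noindent(ii) There is a mollifier that reproduces the solutions of $\cH f=0$. If $\omega(\rho)$ measures the oscillation of the mollifications of $u$ at scales below $\rho$, then (i) gives
$$\omega(\rho/2)\le\tfrac12\,\omega(\rho)+C\omega(\rho)^{4/3}.$$
The room between $\frac43$ and $\frac32$ makes the John-Nirenberg inequality unnecessary. Since the leading factor is exactly $\frac12$, the outcome is a Lipschitz bound.

\smallskip
Apart from the Poincar\'e and Sobolev inequalities, the proof quotes only the Gagliardo-Nirenberg inequality (\ref{GN}) and the constant coefficient estimate (\ref{CZ}). Both are also used in \cite{HHW}.

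Several of the devices are borrowed. Rotations give the conservation laws exploited by H\'elein \cite{Helein} for harmonic maps and in \cite{CWY,Strz,W1,HHW} for the biharmonic case. The idea of bringing out factors $u-c$ comes from \cite{CWY}, and interpolation between the oscillation and the hessian appears, for example, in \cite{Struwe}. Our mollifier is the error term of the classical parametrix. The splitting (\ref{split}) is of the kind used for logarithmic inequalities by Brezis-Gallouet \cite{BG}, and the product estimate in \S3 is that of J.~Moser \cite{JMoser}.

The estimate (\ref{est}), despite its square root, suffices for the uniqueness theorem \cite[Theorem 1.3]{HHW}, which we state as follows.

\begin{corollary}\label{unique}
Let $\frac32<p\le2$. There is $\epsilon_0=\epsilon_0(n,L,p)>0$ with the following property. Let $R_0>0$, and let $u,\tilde u\in W^{1,2}_2(\Omega\times(0,T),\Sp^L)$ be weak solutions of (\ref{flow}) that satisfy (\ref{small}) with $\epsilon=\epsilon_0$ for all $P_r(z)\subset\Omega\times(0,T)$ with $r\le R_0$. If $u(\cdot,0)=\tilde u(\cdot,0)$ and $u-\tilde u\in L^2((0,T),W^{2,2}_0(\Omega))$, then $u\equiv\tilde u$.
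\end{corollary}

The gradient bound is obtained in \S2, and the proof of Theorem \ref{main} is completed in \S3. In \S4 we deduce Corollary \ref{unique} by the energy argument of \cite{HHW}.

\section{$\epsilon$-regularity: the gradient bound}

We use the Gagliardo-Nirenberg inequality \cite{Nirenberg} in the following form. If $B\subset\R^n$ is a ball, $J\ge1$, $0\le j\le J$, $1<p_0\le\infty$ and $1<p_1<\infty$, then
\begin{equation}\label{GN}
\|\nabla^jf\|_{L^{p_*}(B)}\le C\|f\|_{L^{p_0}(B)}^{1-j/J}\|f\|_{W^{J,p_1}(B)}^{j/J},
\qquad\frac1{p_*}=\frac{1-j/J}{p_0}+\frac{j/J}{p_1},
\end{equation}
with $C$ independent of $f$. Since $\frac32<p\le2$, we can define $q\in[6,\infty)$ by
$$\frac1q+\frac13+\frac1p=1.$$

\begin{lemma}\label{super}
Let $u$ be a weak solution of (\ref{flow}) on a cylinder containing $\overline{P_1}$, with $\|\nabla^2u\|_{L^p(P_1)}+\|\partial_tu\|_{L^p(P_1)}\le1$. Then, for every $c\in\Sp^L$ and every $\phi\in C^\infty(\R^{n+1})$ supported in $\overline{P_1}$,
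$$|\langle\cH u,\phi\rangle|\le C\|\phi\|_{C^4}\,\|u-c\|_{L^q(P_1)}^{3/2}.$$
\end{lemma}

\pf We may assume $\|\phi\|_{C^4}\le1$. Put
$$w=u-c,\qquad A=\|w\|_{L^q(P_1)}\le C,\qquad g=1-u\cdot c=\tfrac12|w|^2.$$
The component of $\cH u$ along $c$ is $-\cH g$, and $|\langle\cH g,\phi\rangle|\le C\|g\|_{L^1(P_1)}\le CA^2\le CA^{3/2}$.

It remains to treat $v=u\cdot a=w\cdot a$ for a unit vector $a\perp c$. The field $\psi=(1-g)\phi\,a-v\phi\,c$ is admissible in (\ref{weak}) and satisfies $u\cdot\psi=0$. Hence
\begin{align*}
\langle\cH v,\phi\rangle
&=\int(g\,\partial_tv-v\,\partial_tg)\phi+\Delta v\,\Delta(g\phi)-\Delta g\,\Delta(v\phi)\\
&=\int(g\,\partial_tv-v\,\partial_tg)\phi+2(\Delta v\,\nabla g-\Delta g\,\nabla v)\cdot\nabla\phi+(g\,\Delta v-v\,\Delta g)\Delta\phi.
\end{align*}
From $g=\frac12|w|^2$ we get
$$|\partial_tg|\le|w||\partial_tu|,\qquad|\nabla g|\le|w||\nabla u|,\qquad|\Delta g|\le|w||\Delta u|+|\nabla u|^2.$$
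With $X=|w|+|\nabla u|$ and $Y=|\partial_tu|+|\nabla^2u|$, H\"older's inequality therefore gives
\begin{equation}\label{cubic}
|\langle\cH v,\phi\rangle|\le C\int_{P_1}\big(|w|XY+X^3\big)\le C\big(A\|X\|_{L^3(P_1)}+\|X\|_{L^3(P_1)}^3\big).
\end{equation}
By (\ref{constraint}) and the hypothesis, the norms of $w$, $\nabla w$ and $\nabla^2w$ in $L^p(P_1)$ are at most $C$. Apply (\ref{GN}) with $j=1$, $J=2$ on each time slice, and then H\"older's inequality in $t$, noting that $\frac3{2q}+\frac3{2p}=1$:
$$\int_{P_1}|\nabla u|^3\le C\int_{-1}^0\|w\|_{L^q(B_1)}^{3/2}\|w\|_{W^{2,p}(B_1)}^{3/2}\,dt\le CA^{3/2}.$$
Also $\|w\|_{L^3(P_1)}\le CA\le CA^{1/2}$. Thus $\|X\|_{L^3(P_1)}\le CA^{1/2}$, and the lemma follows from (\ref{cubic}). \qed

We now construct the mollifier. The fundamental solution of $\cH$ is $\Gamma(x,t)=t^{-n/4}\gamma(t^{-1/4}x)$ for $t>0$ and $\Gamma=0$ for $t\le0$, where $\gamma$ is the Schwartz function with Fourier transform $e^{-|\xi|^4}$. It is smooth on $\R^{n+1}\setminus\{0\}$. Fix $\eta\in C_0^\infty(B_1\times(-1,1))$ equal to $1$ near the origin, and set
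$$G_r(x,t)=\eta(x/r,t/r^4)\,\Gamma(x,t),\qquad K_r=\delta_0-\cH G_r.$$
Both are supported in $B_r\times[0,r^4)$. The kernel $K_r$ vanishes near the origin, so it is smooth. It has integral $1$, and $K_r(x,t)=r^{-n-4}K_1(x/r,t/r^4)$. For any distribution $f$,
\begin{equation}\label{mean}
f=K_r*f+G_r*\cH f
\end{equation}
on the set of $z$ for which $\overline{P_r(z)}$ lies in the domain of $f$. We write
\begin{equation}\label{diff}
u_r=K_r*u,\qquad D_r=u_{r/2}-u_r=(G_r-G_{r/2})*\cH u.
\end{equation}
The kernel $G_r-G_{r/2}$ also vanishes near the origin. It is therefore smooth, and Lemma \ref{super} can be used to estimate $D_r$ and its derivatives.

\begin{proposition}\label{lip}
Let $u$ satisfy the hypotheses of Theorem \ref{main} with $P_R(z_0)=P_8$. If $\epsilon_p$ is small enough, then $|\nabla u|\le C\sqrt\epsilon$ a.e.\ in $P_4$.
\end{proposition}

\pf Fix $z_1\in P_4$. For $0<\rho\le1$ define
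\begin{align*}
e(z,r)&=r|\nabla u_r(z)|+r^4|\partial_tu_r(z)|+|D_r(z)|,\\
\omega(\rho)&=\sup\big\{e(z,r):\ z\in\overline{P_{2\rho}(z_1)},\ 0<r\le\rho\big\}.
\end{align*}
The function $\omega$ is nondecreasing, and every pair $(z,r)$ occurring here has $\overline{P_{2r}(z)}\subset P_8$. Replacing $u$ by $u(x+r\,\cdot\,,t+r^4\,\cdot\,)$, where $z=(x,t)$, moves such a pair to $(0,1)$. This rescaling preserves (\ref{flow}), (\ref{small}) and the quantity $e$. By (\ref{constraint}) and (\ref{small}), the rescaled map satisfies
\begin{equation}\label{W11}
\int_{P_2}\big(|\nabla u|+|\partial_tu|\big)\le C\sqrt\epsilon.
\end{equation}
Each term of $e(0,1)$ is at most a constant times this integral. For the third term, use $\int(K_{1/2}-K_1)=0$ and the Poincar\'e inequality on $P_1$. Hence, if $\epsilon_p$ is small,
\begin{equation}\label{start}
\omega(1)\le C\sqrt\epsilon\le1.
\end{equation}

\noindent{\it Claim}. If $z\in\overline{P_\rho(z_1)}$ and $0<r\le\rho\le1$, then
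\begin{equation}\label{claim}
|D_r(z)|+r|\nabla D_r(z)|+r^4|\partial_tD_r(z)|\le C\omega(\rho)^{4/3}.
\end{equation}

Write $\omega=\omega(\rho)$ and rescale $(z,r)$ to $(0,1)$. Since $\overline{P_r(z)}\subset\overline{P_{2\rho}(z_1)}$, we then have $e\le\omega$ on $\overline{P_1}\times(0,1]$. Let $k\ge1$ be an integer and $\sigma=2^{-k}$. On $P_1$,
$$|u_\sigma-u_1(0)|\le|u_1-u_1(0)|+\sum_{i=0}^{k-1}|D_{2^{-i}}|\le(k+2)\omega.$$
On the other hand, $|u-u_\sigma|\le1+\|K_1\|_{L^1}$, and (\ref{W11}) gives the usual mollification bound $\|u-u_\sigma\|_{L^1(P_1)}\le C\sigma$. Consequently
\begin{equation}\label{split}
\|u-u_1(0)\|_{L^q(P_1)}\le C\big(k\omega+2^{-k/q}\big)\le C\big(k\omega+k^{-8}\big).
\end{equation}
Take $k=\lceil\omega^{-1/9}\rceil$, or let $k\to\infty$ if $\omega=0$. If $c$ is a point of $\Sp^L$ nearest to $u_1(0)$, then $|u-c|\le2|u-u_1(0)|$, and so
$$\|u-c\|_{L^q(P_1)}\le C\omega^{8/9}.$$
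Put $\Phi=G_1-G_{1/2}$. By (\ref{diff}), the vectors $D_1(0)$, $\partial_jD_1(0)$ and $\partial_tD_1(0)$ are the values of $\cH u$ on the test functions $\Phi(-\,\cdot)$, $(\partial_j\Phi)(-\,\cdot)$ and $(\partial_t\Phi)(-\,\cdot)$. These are fixed smooth functions supported in $\overline{P_1}$. Since $\frac89\cdot\frac32=\frac43$, Lemma \ref{super} proves the Claim.

\medskip
Now let $z\in\overline{P_\rho(z_1)}$ and $0<r\le\rho/2$. From $u_r=u_{2r}+D_{2r}$ we get
$$e(z,r)\le\tfrac12e(z,2r)+r|\nabla D_{2r}(z)|+r^4|\partial_tD_{2r}(z)|+|D_r(z)|.$$
Using (\ref{claim}) and taking the supremum over $(z,r)$, we find a constant $C_0$ such that
\begin{equation}\label{rec}
\omega(\rho/2)\le\tfrac12\,\omega(\rho)\big(1+C_0\,\omega(\rho)^{1/3}\big),\qquad0<\rho\le1.
\end{equation}
By (\ref{start}), we can choose $\epsilon_p$ so that $C_0\,\omega(1)^{1/3}\le\frac12$. Then (\ref{rec}) gives $\omega(2^{-i})\le(\frac34)^i\omega(1)$ for all $i$. Inserting this in the last factor of (\ref{rec}), we obtain
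$$|\nabla u_{2^{-k}}(z_1)|\le2^k\omega(2^{-k})\le\omega(1)\prod_{i=0}^\infty\Big(1+\tfrac12\big(\tfrac34\big)^{i/3}\Big)\le C\sqrt\epsilon$$
for all $k$ and all $z_1\in P_4$. As $\nabla u_{2^{-k}}\to\nabla u$ in $L^1(P_4)$, the proposition follows. \qed

\section{Higher order regularity}

Once $\nabla u$ is bounded, the nonlinearity behaves like a linear term of third order, and derivatives can be gained one at a time in a single space $L^s$. Fix $s=s(n)$ with $1<s<\frac{n+4}{n+3}$; in particular $s<p$. We use the classical estimate
\begin{equation}\label{CZ}
\|\nabla^4W\|_{L^s(\R^{n+1})}\le C\|\cH W\|_{L^s(\R^{n+1})}
\end{equation}
for compactly supported $W$ with $W,\cH W\in L^s(\R^{n+1})$. It is the Marcinkiewicz multiplier theorem \cite[Chapter IV, \S6]{Stein} applied to $\xi^\alpha/(i\tau+|\xi|^4)$, $|\alpha|=4$. We need the following local version.

\begin{lemma}\label{linear}
Let $0<r<\rho$. If $\cH f=F_0+\dv F$ in $P_\rho$ in the sense of distributions, then
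$$\|\nabla^3f\|_{L^s(P_r)}\le C\big(\|\nabla^2f\|_{L^1(P_\rho)}+\|F_0\|_{L^1(P_\rho)}+\|F\|_{L^s(P_\rho)}\big)$$
whenever the right hand side is finite.
\end{lemma}

\pf Extend $F_0$ and $F$ by zero, and put $\sigma=\rho-r$ and $W=G_\sigma*F$. By (\ref{mean}),
$$\nabla^3f=\nabla K_\sigma*\nabla^2f+\nabla^3G_\sigma*F_0+\nabla^3\dv W\qquad\text{in }P_r.$$
For $j\le3$, the function $\|\nabla^j\Gamma(\cdot,t)\|_{L^s(\R^n)}^s=Ct^{(n-(n+j)s)/4}$ is integrable near $t=0$. Thus $\nabla^3G_\sigma\in L^s(\R^{n+1})$, and Young's inequality bounds the first two terms. The third is bounded by (\ref{CZ}), since $W$ has compact support and $\cH W=F-K_\sigma*F$. \qed

\noindent{\bf Proof of Theorem \ref{main}}. After rescaling, $P_R(z_0)=P_8$. Proposition \ref{lip} and (\ref{small}) give
\begin{equation}\label{known}
|\nabla u|\le C\sqrt\epsilon\ \text{ and }\ |\beta|\le C|\nabla^2u|\ \text{ in }P_4,\qquad
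\|\nabla^2u\|_{L^p(P_4)}+\|\partial_tu\|_{L^p(P_4)}\le C\epsilon.
\end{equation}

\noindent{\it Claim} 1. $\|\nabla^3u\|_{L^s(P_r)}\le C\epsilon$ for every $r<3$.

Let $c(t)$ be the mean of $u(\cdot,t)$ over $B_4$. If $\epsilon_p$ is small, then $|u-c(t)|\le\frac12$, and hence $u\cdot c(t)\ge\frac12$, a.e.\ in $P_4$. Use (\ref{weak}) on $P_4$ with $\psi=\zeta(x)c(t)$, where $0\le\zeta\in C_0^\infty(B_4)$ and $\zeta=1$ on $B_3$. By (\ref{known}),
$$\frac12\int_{P_3}|\Delta u|^2\le C\int_{P_4}\big(|\partial_tu|+|\nabla^2u|\big)\le C\epsilon.$$
Now (\ref{weak}) says that $\cH u=F_0+\sum_j\partial_jF_j$, with $F_0=|\Delta u|^2u+\sum_j\beta_j\partial_ju$ and $F_j=-\beta_ju$. We have $\|F_0\|_{L^1(P_3)}+\|F\|_{L^s(P_3)}\le C\epsilon$, so Lemma \ref{linear} proves Claim 1.

\medskip
\noindent{\it Claim} 2. For every $m\ge3$ and every $r<3$,
\begin{equation}\label{induct}
\|\nabla^mu\|_{L^s(P_r)}\le C\epsilon\qquad\text{and}\qquad\|\nabla^{m-3}(\lambda[u]u)\|_{L^s(P_r)}\le C\epsilon.
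\end{equation}

Suppose that the first bound holds for the orders $2,\dots,m$ and all $r<3$, as it does when $m=3$. Put $U=\nabla u$. Consider $l\ge2$ orders $j_1,\dots,j_l\ge0$ whose sum $J$ lies between $1$ and $m-1$. Apply (\ref{GN}) with $p_0=\infty$ and $p_1=s$ to each $\nabla^{j_i}U$. By H\"older's inequality, for a.e.\ $t$,
\begin{equation}\label{product}
\Big\|\prod_{i=1}^l|\nabla^{j_i}U|\Big\|_{L^s(B_r)}\le C\|U\|_{L^\infty(B_r)}^{l-1}\|U\|_{W^{J,s}(B_r)}\le C\sqrt\epsilon\,\|U\|_{W^{m-1,s}(B_r)}.
\end{equation}
By (\ref{known}) and the inductive hypothesis, such a product has norm at most $C\sqrt\epsilon\cdot\sqrt\epsilon$ in $L^s(P_r)$. The Leibniz rule gives
$$\lambda[u]u=-\big(|\Delta u|^2+2|\nabla^2u|^2+4\langle\nabla u,\nabla\Delta u\rangle\big)u,$$
and shows that the spatial derivatives of this function up to order $m-3$ are sums of such products, possibly multiplied by a component of $u$. The rule is applicable because, by (\ref{product}), all the products that arise are integrable. This proves the second bound in (\ref{induct}).

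Next apply Lemma \ref{linear}, with $r<\rho<3$ and $F_0=0$, to $f=\nabla^{m-2}u$, which solves $\cH f=\nabla\big(\nabla^{m-3}(\lambda[u]u)\big)$. This gives the first bound for the order $m+1$, and Claim 2 follows by induction.

\medskip
By Claim 2 and the equation, $\|\partial_t\nabla^mu\|_{L^s(P_2)}\le C\epsilon$ for every $m\ge0$. Therefore every $\nabla^mu$ belongs to $W^{1,s}\big((-16,0),W^{n,s}(B_2)\big)$, with norm at most $C\epsilon$ when $m\ge2$. This space embeds in $C(\overline{P_2})$, by the Sobolev inequality in $x$ and integration in $t$. So all spatial derivatives of $u$ are continuous on $\overline{P_2}$, and together with (\ref{known}) we obtain (\ref{est}). Finally, (\ref{flow}) expresses each time derivative of $\nabla^mu$, in turn, as a polynomial in $u$ and its spatial derivatives. Hence $u\in C^\infty(\overline{P_2})$. \qed

\section{Uniqueness of the heat flow}

The argument of this section is due to \cite[\S4]{HHW}. We include it to show that (\ref{est}) is all that it needs.

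\medskip
\noindent{\bf Proof of Corollary \ref{unique}}. Let $\epsilon_0\le\epsilon_p$ and $d=d(x,\partial\Omega)$. Apply Theorem \ref{main} at $(x,t)$ with $R=\min\{R_0,d,t^{1/4}\}$. It shows that $u$ and $\tilde u$ are smooth in $\Omega\times(0,T)$, and that
$$|\lambda[u]|+|\lambda[\tilde u]|\le C\epsilon_0\big(R_0^{-4}+d^{-4}+t^{-1}\big).$$
We use Hardy's inequality in the form
\begin{equation}\label{hardy}
\int_\Omega d^{-4}|f|^2\le8\int_\Omega|\Delta f|^2+C_\Omega\int_\Omega|f|^2,\qquad f\in W^{2,2}_0(\Omega).
\end{equation}
To obtain it, take a collar of $\partial\Omega$ in which the Jacobian of normal coordinates lies in $[\frac12,2]$. Along each normal apply $\int_0^\delta y^{-4}|h|^2\,dy\le\frac{16}9\int_0^\delta|h''|^2\,dy$, which holds when $h(0)=h'(0)=0$. Then use $\|\nabla^2f\|_{L^2}=\|\Delta f\|_{L^2}$.

Put $w=u-\tilde u$, so that $u\cdot w=-\tilde u\cdot w=\frac12|w|^2$. The function $E(t)=\int_\Omega|w|^2$ is absolutely continuous. Test the difference of the two equations with $\zeta_kw$, where $\zeta_k\in C_0^\infty(\Omega)$ are the standard cut-offs at distance $1/k$ from $\partial\Omega$. For a.e.\ $t$ we have $w\in W^{2,2}_0(\Omega)$, and hence $\zeta_kw\to w$ in $W^{2,2}(\Omega)$. In the limit,
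$$E'(t)+2\int_\Omega|\Delta w|^2=\int_\Omega\big(\lambda[u]+\lambda[\tilde u]\big)|w|^2\le C\epsilon_0\int_\Omega\big(R_0^{-4}+d^{-4}+t^{-1}\big)|w|^2.$$
If $C\epsilon_0\le\frac14$, then (\ref{hardy}) gives $E'\le(M+\frac1{4t})E$ with $M=M(\Omega,R_0)$. Thus $e^{-Mt}t^{-1/4}E(t)$ is nonincreasing. It tends to $0$ as $t\downarrow0$, because $w(\cdot,0)=0$ implies $E(t)\le t\|\partial_tw\|_{L^2}^2$. Hence $E\equiv0$. \qed

\end{document}
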